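\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\usepackage[hidelinks]{hyperref}

\begin{document}
\title{NP Satisfiability for Arrays by a Single Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Raya and Kun\v{c}ak that
quantifier-free array formulas with cardinality constraints on definable index
sets can be decided in NP whenever the element theory can. Earlier proofs
combine a Carath\'eodory bound for integer cones with the NP bound for
existential Presburger arithmetic. We replace both with one application of the
pigeonhole principle. The proof is self-contained and extends to infinite index
sets.
\end{abstract}

\section{Introduction}

Specifications of programs with arrays often need to count. They may say that
two arrays differ in one position, or that as many entries lie below a pivot as
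above it. Combinatory array logic \cite{cal} handles componentwise functions and
relations, but it cannot compare the sizes of two sets of positions.

Raya and Kun\v{c}ak \cite{rk} added this ability in the logic QFBAPAI. Its
formulas define sets of indices by conditions on the array elements, and
constrain these sets in quantifier-free Boolean algebra with Presburger
arithmetic (QFBAPA) \cite{bapa,qfbapa}. Their main theorem places QFBAPAI in NP
for every element theory in NP.

A certificate for this problem has to overcome two obstacles. The index sets may
have exponentially many non-empty Venn regions, and these regions may be
arbitrarily large. The proofs we know use a separate theorem for each obstacle.
They first reduce the number of regions with a sparsity bound, such as that of
Eisenbrand and Shmonin \cite{es}. They then appeal to the NP membership of
existential Presburger arithmetic, which rests on bounds for the solutions of
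integer programs \cite{bt,gs,papadimitriou}.

In this paper we remove both obstacles at once. We describe the sizes of the
regions by linear equations, take the lexicographically least solution $u$, and
count the integer points close to the segment from $0$ to $u$. There are few such
points, so $u$ can have neither many non-zero entries nor a large one. The
resulting verifier evaluates the cardinality constraints on a table of numbers
and makes one call to the element theory. It needs no verifier for QFBAPA or for
Presburger arithmetic, and no case distinction on whether the chosen regions
cover the index set. The proof quotes no earlier theorem. The ideas it builds on
are credited in section~\ref{sec:related}.

\section{Interpreted Sets of Indices}
\label{sec:sets}

Let $\mathcal{M}$ be a structure with carrier $M$ for a first-order language $L$,
and let $Th_{\exists^*}(\mathcal{M})$ be the set of existential sentences true in
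$\mathcal{M}$. An array is a function from an index set $I$ to $M$.

Figure~\ref{fig:syntax} recalls QFBAPA. The variables $S_i$ range over subsets of
$I$, the variables $z$ range over $\mathbb{Z}$, and $K$ is an integer written in
binary. The symbol $\mathcal{U}$ denotes $I$, and $\text{MAXC}$ abbreviates
$|\mathcal{U}|$.

\begin{figure}[ht]
\begin{align*}
F &::= A \mid F_1 \land F_2 \mid F_1 \lor F_2 \mid \lnot F \\
A &::= B_1 = B_2 \mid B_1 \subseteq B_2 \mid T_1 = T_2 \mid T_1 \le T_2
       \mid K \text{ dvd } T \\
B &::= S_i \mid \emptyset \mid \mathcal{U} \mid B_1 \cup B_2 \mid B_1 \cap B_2
       \mid B^c \\
T &::= z \mid K \mid \text{MAXC} \mid T_1 + T_2 \mid K \cdot T \mid\, |B|
\end{align*}
\caption{Formulas, atoms, set expressions and integer terms of QFBAPA.}
\label{fig:syntax}
\end{figure}

\begin{definition}[\cite{rk}]
QFBAPAI is the problem of deciding whether a formula
\[
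\psi \;\equiv\; F(S_1,\ldots,S_k,\overline{z}) \land \bigwedge_{i=1}^k
S_i = \{ r \in I \mid \varphi_i(\overline{x}(r),\overline{c}) \}
\]
has a solution. Here $F$ is a QFBAPA formula, the $\varphi_i$ are quantifier-free
formulas of $L$, and $\overline{x}$, $\overline{c}$, $\overline{z}$ are tuples of
variables for arrays, elements of $M$ and integers, respectively.
\end{definition}

As in \cite{rk}, the main proof concerns finite index sets. We let the finite set
$I$ be part of the solution. This is the most general reading: the conjunct
$1 \le \text{MAXC}$ excludes the empty set, and the conjunct $\text{MAXC} = K$
prescribes $I$ up to a bijection, whether its size is fixed or part of the input.
Section~\ref{sec:infinite} treats infinite $I$.

We may assume that every atom of $F$ has one of the forms
\[
T = 0, \qquad T \le 0, \qquad K \text{ dvd } T \ \text{ with } K > 0.
\]
To achieve this, split set equalities into two inclusions, write
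$B_1 \subseteq B_2$ as $|B_1 \cap B_2^c| = 0$, move the terms of each comparison
to the left, write $0 \text{ dvd } T$ as $T = 0$, and drop the sign of negative
divisors. The length grows by a constant factor.

We write $S^1 = S$, $S^0 = S^c$, $\varphi^1 = \varphi$ and
$\varphi^0 = \lnot\varphi$. The Venn region of $\beta \in \{0,1\}^k$ is
$\bigcap_{i=1}^k S_i^{\beta(i)}$. If $l_\beta$ denotes its size, then
\begin{equation} \label{eq:venn}
|B| = \sum_{\beta \models B} l_\beta ,
\end{equation}
where $\beta \models B$ means that $\beta$ satisfies $B$ read as a propositional
formula. Hence the numbers $l_\beta$ and $\overline{z}$ determine the truth value
of $F$, which we denote by $F[\overline{l},\overline{z}]$.

\section{Polynomial Certificates for Linear Equations}

The \emph{weight} of a linear expression or equation is the sum of the absolute
values of its coefficients, including the constant one. The next lemma depends on
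the weight only through its logarithm, so we will be able to afford one unknown
for every Venn region.

\begin{lemma} \label{lem:count}
Let $Eu = b$ be a system of $d$ linear equations with integer coefficients, each
of weight at most $W$, and let $\lambda = d \log_2(2W+1)$. If the system has a
solution in $\mathbb{N}^q$, then it has one with at most $\lambda$ non-zero
entries, each smaller than $2^\lambda$.
\end{lemma}
\begin{proof}
Let $u$ be the lexicographically least solution in $\mathbb{N}^q$. With $\le$
read componentwise, put
\[
Y = \{ v \in \mathbb{N}^q \mid v \le u \text{ and }
\|v - tu\|_\infty \le 1 \text{ for some real } t \in [0,1] \}.
\]
The map $v \mapsto Ev$ is injective on $Y$. Indeed, if $Ev = Ev'$ with $v'$
lexicographically smaller than $v$, then $u - v + v' \in \mathbb{N}^q$ is a
solution lexicographically smaller than $u$. Moreover, for $v \in Y$ the integer
vector $Ev = tb + E(v - tu)$ lies in $[-W,W]^d$. Therefore
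$|Y| \le (2W+1)^d = 2^\lambda$. Both bounds follow:
\begin{itemize}
\item If $u$ has $N$ non-zero entries, then $Y$ contains the $2^N$ vectors
$v \in \{0,1\}^q$ with $v \le u$, by taking $t = 0$. So $N \le \lambda$.
\item If $u_i > 0$, then $Y$ contains $\lfloor (j/u_i)\, u \rfloor$ for
$j = 0,\ldots,u_i$. These vectors are distinct, because the $i$-th entry is $j$.
So $u_i < 2^\lambda$. \qed
\end{itemize}
\end{proof}

\section{NP Complexity for QFBAPAI}

We now prove the main theorem of \cite{rk}. Its hypothesis on $\mathcal{M}$,
which that paper introduces in the proof, is necessary: the instance with
$F \equiv 1 \le |S_1|$ has a solution exactly when $\varphi_1$ is satisfiable.

\begin{theorem} \label{thm:main}
If $Th_{\exists^*}(\mathcal{M})$ is in NP, then so is QFBAPAI.
\end{theorem}
\begin{proof}
Figure~\ref{fig:verifier} builds a verifier $V$ from a polynomial time verifier
$V_C$ for $Th_{\exists^*}(\mathcal{M})$. It runs in time polynomial in
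$|\psi| + |w|$, since the sums \eqref{eq:venn} range over the listed regions
only. We show that $\psi$ has a solution if and only if $V$ accepts
$\langle \psi, w \rangle$ for some $w$, and that $w$ can then be taken of
polynomial size.

\begin{figure}[ht]
\fbox{\parbox{.95\textwidth}{
On input $\langle \psi, w \rangle$:
\begin{enumerate}
\setlength\itemsep{.6em}
\item Read from $w$ a set $P \subseteq \{0,1\}^k$, given as a list, a natural
number $l_\beta$ for each $\beta \in P$, integers $\overline{z}$, and a string
$C$. Numbers are in binary.
\item Evaluate $F[\overline{l},\overline{z}]$, taking $l_\beta = 0$ for
$\beta \notin P$.
\item Run $V_C$ on $\langle y_P, C \rangle$, where
\[
y_P \;\equiv\; \exists \overline{c}.\ \exists (\overline{e}_\beta)_{\beta \in P}.\
\bigwedge_{\beta \in P} \bigwedge_{i=1}^k
\varphi_i(\overline{e}_\beta,\overline{c})^{\beta(i)} .
\]
\item Accept iff step 2 gives true and $V_C$ accepts.
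\end{enumerate}
}}
\caption{A verifier for QFBAPAI.}
\label{fig:verifier}
\end{figure}

\medskip\noindent
$\Rightarrow)$ Fix a solution of $\psi$, and let $\mathcal{R}$ be the set of
those $\beta$ whose region is non-empty. The sentence $y_P$ is true for every
$P \subseteq \mathcal{R}$: keep $\overline{c}$, and take
$\overline{e}_\beta = \overline{x}(r)$ for any index $r$ in the region of
$\beta$.

Introduce unknowns over $\mathbb{N}$: one unknown $l_\beta$ for each
$\beta \in \mathcal{R}$, two unknowns $z^+,z^-$ for each integer variable $z$,
and fresh unknowns $h,h'$ for each atom. Substituting $z^+ - z^-$ for $z$ and
using \eqref{eq:venn}, with $l_\beta = 0$ outside $\mathcal{R}$, turns each term
of $F$ into a linear expression in these unknowns. For each atom, let $\tau$ be
the value of its term $T$ in the fixed solution, and write one equation:
\begin{equation} \label{eq:system}
\begin{aligned}
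T &= \operatorname{sgn}(\tau)\,(1 + h)
  &&\quad\text{for an atom } T = 0 \text{ or } T \le 0, \\
T &= (\tau \bmod K) + K(h - h')
  &&\quad\text{for an atom } K \text{ dvd } T.
\end{aligned}
\end{equation}
The first equation can be solved for $h$ exactly when $T$ has the same sign
($-1$, $0$ or $1$) as $\tau$. The second can be solved for $h,h'$ exactly when
$T \equiv \tau \pmod K$. So the fixed solution of $\psi$ yields a solution of
\eqref{eq:system}. Moreover, every solution of \eqref{eq:system} gives each atom
its original truth value, and hence makes $F[\overline{l},\overline{z}]$ true.

Let $s = |\psi|$. The system has at most $s$ equations. By induction on terms, a
term of length $j$ has weight at most $2^j$ as a linear expression in integer
variables and cardinalities. The substitution replaces each of these by a signed
sum of at most $2^s$ unknowns. So each equation has weight at most
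$4^s + 3 \cdot 2^s \le 4^{s+1}$, and lemma~\ref{lem:count} applies with
$\lambda \le 2s(s+2)$.

Take the solution given by the lemma, and let
$P = \{ \beta \in \mathcal{R} \mid l_\beta > 0 \}$. Then $|P| \le \lambda$, and
all the numbers $l_\beta$ and $z = z^+ - z^-$ have absolute value below
$2^\lambda$. The sentence $y_P$ is true and has polynomial length, so it has a
certificate $C$ of polynomial size. Thus $V$ accepts $\psi$ with the certificate
$w = \langle P, \overline{l}, \overline{z}, C \rangle$, whose size is polynomial
in $s$.

\medskip\noindent
$\Leftarrow)$ Suppose that $V$ accepts, and let $\overline{c}$ and
$(\overline{e}_\beta)_{\beta \in P}$ witness $y_P$. Let $I$ be a disjoint union of
blocks of sizes $l_\beta$ for $\beta \in P$, and set
$\overline{x}(r) = \overline{e}_\beta$ on the block of $\beta$. Define each $S_i$
by $\varphi_i$. Then the region of each $\beta \in P$ is its block, and all other
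regions are empty. By step 2, $F$ holds. \qed
\end{proof}

\subsection{Corollary: Infinite Index Sets}
\label{sec:infinite}

For infinite universes, \cite{rk} points to an extension of QFBAPA with atoms
$\mathrm{fin}(B)$, which state that $B$ is finite \cite{bapa,ordered}. To keep
terms integer-valued, we give $|B|$ the value $0$ when $B$ is infinite. A formula
can treat that case differently by testing $\mathrm{fin}(B)$.

\begin{corollary}
Fix an infinite set $I$. If $Th_{\exists^*}(\mathcal{M})$ is in NP, then so is
QFBAPAI over $I$ with the predicate $\mathrm{fin}$.
\end{corollary}
\begin{proof}
The proof of theorem~\ref{thm:main} applies unchanged with an extra set variable
$Z$ that has no defining formula: each $\beta$ gets one more bit, on which $y_P$
imposes no condition. We use $Z$ to mark indices that stand for infinitely many.
In $F$, replace each $\mathrm{fin}(B)$ by $B \cap Z = \emptyset$ and each $|B|$
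by a fresh integer variable $z_B$. Add the conjunct $Z \neq \emptyset$ and, for
each $z_B$, the conjunct
\[
(B \cap Z = \emptyset \land z_B = |B|) \lor
(B \cap Z \neq \emptyset \land z_B = 0).
\]
This takes polynomial time. We claim that the old formula has a solution over $I$
if and only if the new one has a finite solution.

Given a solution over $I$, shrink each infinite Venn region to one of its
indices, and let $Z$ consist of these indices. At least one region is infinite,
so $Z \neq \emptyset$. Conversely, given a finite solution, replace each index in
$Z$ by $|I|$ copies that carry the same array values. The resulting index set is
in bijection with $I$.

Both constructions preserve the emptiness of every set expression $B$ over
$S_1,\ldots,S_k$. Furthermore, $B$ is infinite on the infinite side exactly when
it meets $Z$ on the finite side, and otherwise it has the same size on both.
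Corresponding atoms therefore have the same truth value. \qed
\end{proof}

\section{Related Work}
\label{sec:related}

Theorem~\ref{thm:main} is due to Raya and Kun\v{c}ak \cite{rk}, whose logic
derives from the generalized products of Feferman and Vaught \cite{fv}. We keep
their sentence $y_P$, with one tuple of elements per region and shared constants,
and their construction of arrays that are constant on regions. Guessing a short
list of regions goes back to Kuncak and Rinard \cite{qfbapa}. Sparse solutions
play the same role for one-variable logics with counting \cite{pratt,bednarczyk}.

Later work on richer formalisms retains the two stages described in the
introduction. For arrays with sums, Raya \cite{sums} passes to polynomially many
generators and then applies Papadimitriou's bound \cite{papadimitriou}. For
parametric symbolic grammars, Hague, Je\.z and Lin \cite{hjl} bound the number of
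distinct letters and then produce an existential formula over Presburger
arithmetic and the element theory.

The ingredients of lemma~\ref{lem:count} are known, and so are sharper versions
of each of its two conclusions. Bounding the support by counting the images of
0--1 vectors is the argument of Eisenbrand and Shmonin \cite{es}. Choosing a
lexicographically least solution is a standard device; see, for instance,
\cite{rw}. Bounding a solution by following lattice points along a segment is the
idea behind Pottier's bound for homogeneous systems \cite{pottier} and, in a
refined form using the Steinitz lemma, behind the bounds of Eisenbrand and
Weismantel \cite{ew}. Our contribution is to observe that the two arguments are
the same count on the same solution, and that this count can be applied directly
to the exponentially wide system \eqref{eq:system}. No intermediate reduction to
a formula of polynomial size is then needed.

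\section{Conclusion and Future Work}

We have derived the NP bound for QFBAPAI from one counting argument. Apart from
the certificate for the element theory, a witness is a list of Venn regions with
their sizes and the values of the integer variables. We have not optimized its
size: we allow $O(s^2)$ regions, where \cite{qfbapa} needs $O(s \log s)$. It would
be interesting to see whether the same count also shortens the proofs for the
extensions with sums \cite{sums} and grammars \cite{hjl}.

\end{document}
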